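\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\alph{enumi}}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Ds}{{\mathcal D}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Trees with the same elliptic elements]
{Deformation and rigidity of $G$--trees\\ with the same elliptic elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By Forester's deformation theorem, two cocompact $G$--trees with finitely
generated vertex stabilizers are related by collapse and expansion moves
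exactly when their length functions vanish on the same elements. We remove
the assumption of finite generation. For any group $G$ and any stabilizers,
the statement holds once parabolic folds and their inverses are allowed as
moves. We determine exactly how many of these are needed. The number is at
most twice the Betti number of the quotient graph, and this bound is sharp.

It follows that proper cocompact $G$--trees with the same elliptic elements
have the same elliptic subgroups, which answers a question of Forester. We
also show that a strongly slide-free $G$--tree, cocompact or not, is the only
reduced tree with its elliptic elements. Hence a group has at most one
strongly slide-free decomposition into unsplittable groups.
\end{abstract}

\keywords{$G$--tree, graph of groups, deformation space, parabolic fold,
length function}
\maketitle

\section{Introduction}

This paper concerns the extent to which an action of a group on a tree is
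determined by the set of elements that have fixed points. The group $G$ is
arbitrary, and a \emph{$G$--tree} is a simplicial tree on which $G$ acts
without inversions. An element or subgroup of $G$ is \emph{elliptic} if it
fixes a vertex. The elliptic elements of a $G$--tree $X$ form the zero set of
its \emph{length function} $\ell_X(\gamma)=\min_x d(x,\gamma x)$.

The starting point is the deformation theorem of Forester
\cite[Theorem 1.1]{forester}. A \emph{collapse move} replaces an amalgam
$A\ast_C C$ in a graph of groups by the vertex group $A$, and an
\emph{expansion move} does the reverse. A finite sequence of such moves is an
\emph{elementary deformation}. The theorem says that two cocompact $G$--trees
are related by an elementary deformation if and only if they have the same
elliptic subgroups. If all vertex stabilizers are finitely generated, then it
is enough that they have the same elliptic elements.

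The last statement is false for general stabilizers. For instance, the group
$\Z[1/6]\rtimes\Z=BS(1,6)$ is an HNN extension both of $\Z$ and of $\Z[1/6]$,
and the two trees have the same elliptic elements but different elliptic
subgroups. They differ by a \emph{parabolic fold}, a move introduced in
\cite{forester} which enlarges the base group of an ascending HNN extension
(Definition \ref{parafold}). We call the reverse move a \emph{parabolic
unfold}. Our main result is that these two moves account for every failure.

A subgroup is \emph{weakly elliptic} if all of its elements are elliptic.
Given $G$--trees $X$ and $Y$ with the same elliptic elements, let $n(X,Y)$ be
the number of conjugacy classes of maximal weakly elliptic subgroups that
contain a subgroup which is elliptic in $X$ but not in $Y$.

\begin{theorem}\label{main}
Let $G$ be any group. For cocompact $G$--trees $X$ and $Y$, the following
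conditions are equivalent.
\begin{enumerate}
\item\label{m1} There is a finite sequence of collapse moves, expansion moves,
parabolic folds and parabolic unfolds taking $X$ to $Y$.
\item\label{m2} The functions $\ell_X$ and $\ell_Y$ have the same zero set.
\end{enumerate}
Every sequence as in \textup{(\ref{m1})} contains at least $n(Y,X)$ parabolic
folds and at least $n(X,Y)$ parabolic unfolds, and some sequence contains
exactly these numbers. Each of the two numbers is at most the first Betti
number $b$ of $G\backslash X$.
\end{theorem}

For every $b$ there are examples in which both numbers equal $b$ (Example
\ref{sharp}). When $b=0$, Forester's statement holds as it stands, with no
condition on stabilizers. In Corollary \ref{criterion} we identify all the
trees $X$ for which this is so.

Some cases of Theorem \ref{main} were known. Forester
\cite[Corollary 4.3]{forester} allows vertex stabilizers which have a fixed
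point in every tree where they are weakly elliptic. His arguments in
\cite[Section 4]{forester} also give (\ref{m2})$\Rightarrow$(\ref{m1}) when
there is an equivariant map from one tree to the other. In general there is no
such map. For finitely generated $G$ and minimal trees without a fixed end,
Guirardel and Levitt \cite[Theorem 3.8]{gl:deformation} obtain an elementary
deformation from the stronger hypothesis that $\ell_X$ and $\ell_Y$ are
bi-Lipschitz equivalent. The finer results on moves and rigidity in
\cite{clayforester,guirardel,levitt} all concern trees with the same elliptic
subgroups.

A $G$--tree is \emph{proper} if no edge has the same stabilizer as one of its
endpoints. Forester asked whether proper cocompact $G$--trees with the same
elliptic elements have the same elliptic subgroups
\cite[Question 6.6]{forester}. He proved this when one of them is locally
finite, or maps equivariantly to the other. The answer is always yes.

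\begin{corollary}\label{propercor}
Let $X$ and $Y$ be proper $G$--trees with the same elliptic elements. If one of
them is cocompact then so is the other, and they have the same elliptic
subgroups. Hence they are related by an elementary deformation.
\end{corollary}

This fails if neither tree is cocompact (Example \ref{prufer}). Our second
theorem, however, needs no finiteness assumption at all. A $G$--tree is
\emph{reduced} if no collapse move can be performed on it. It is
\emph{strongly slide-free} if it is minimal, and edges with the same initial
vertex and nested stabilizers always lie in the same orbit.

\begin{theorem}\label{rigid}
Let $X$ be a strongly slide-free $G$--tree and $Y$ a reduced $G$--tree. If
$\ell_X$ and $\ell_Y$ have the same zero set, then there is exactly one
equivariant isomorphism from $X$ to $Y$.
\end{theorem}

For trees with the same elliptic subgroups this is the rigidity theorem of
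Forester \cite[Corollary 1.3]{forester}, which extends one of Bass and Lubotzky
\cite{basslubotzky}. Guirardel \cite{guirardel} gave a short proof that does
not use cocompactness, and our argument is an adaptation of his.

A group is \emph{unsplittable} if it is weakly elliptic in every tree on which
it acts. The following statement was proved in \cite[Corollary 1.4]{forester}
for finite graphs of finitely generated groups.

\begin{corollary}\label{unique}
Up to isomorphism of graphs of groups, a group has at most one strongly
slide-free decomposition with unsplittable vertex groups.
\end{corollary}

Finally we consider Theorem \ref{main} without cocompactness. Finitely many
moves no longer suffice, even for free actions (Example \ref{free}), and one
has to pass to limits. Say that $Y$ is a \emph{limit} of $X$ if, for each
finite set $F\subseteq G$, some tree obtained from $X$ by an elementary
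deformation has a length function that agrees with $\ell_Y$ on $F$.

\begin{theorem}\label{limits}
Two arbitrary $G$--trees $X$ and $Y$ have the same elliptic elements if and
only if there are $G$--trees $W$ and $Z$ such that $W$ is a limit of $X$, and
both $W$ and $Y$ are limits of $Z$.
\end{theorem}

To prove Theorem \ref{main} we look at the vertices and edges of $X$ whose
stabilizers are not elliptic in $Y$. They form a family of disjoint subtrees,
called \emph{cylinders}, each associated with an end of $Y$. Suppose that $X$
is reduced. If the end is fixed by a hyperbolic element, then the cylinder is
the tree of an ascending HNN extension, and it can be corrected by one or two
parabolic moves. Otherwise the cylinder is a single vertex and no move is
available. The main work is to show that this second case does not occur. We
prove that each such vertex gives rise to an embedded ray in $G\backslash Y$.

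\section{Basic properties of weakly elliptic subgroups}

Our notation is that of \cite{forester}. An edge $e$ is oriented, with initial
vertex $\partial_0e$, terminal vertex $\partial_1e$ and reverse $\overline e$.
The set of edges with initial vertex $v$ is $E_0(v)$. The stabilizer of a
vertex, edge or end $x$ is $G_x$. Elements that are not elliptic are
\emph{hyperbolic}. A \emph{morphism} of trees is a simplicial map that
collapses no edge. Locally injective morphisms of trees are injective.

\begin{definition}
An edge $e$ is \emph{collapsible} if $G_e=G_{\partial_0e}$ and its endpoints
lie in different orbits. A collapse move shrinks all translates of such an edge
to points, so a tree is reduced if it has no collapsible edge. A $G$--tree $X$
\emph{dominates} $Y$ if every elliptic subgroup of $X$ is elliptic in $Y$.
\end{definition}

Proper trees are reduced. Reduced trees are minimal, since an edge outside an
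invariant subtree, oriented toward that subtree, is collapsible. We will often
use the fact that an elliptic subgroup fixes a vertex in every subtree that it
preserves. The next statements can be found in \cite[Chapter I]{serre},
\cite[3.4]{tits} and \cite[Section 2]{forester}.

\begin{proposition}\label{facts}
Let $X$ be a $G$--tree.
\begin{enumerate}
\item\label{odd} An element that moves some vertex an odd distance is
hyperbolic.
\item\label{product} If $\gamma\in G_{\partial_0e}-G_e$ and
$\delta\in G_{\partial_1e}-G_e$ then $\gamma\delta$ is hyperbolic.
\item\label{betti} The quotient of $G$ by the subgroup generated by the
elliptic elements is the fundamental group of the graph $G\backslash X$.
\item\label{tits} A weakly elliptic subgroup which is not elliptic fixes
exactly one end.
\end{enumerate}
\end{proposition}

A subgroup as in (\ref{tits}) will be called \emph{horocyclic}.

Let $\varepsilon$ be an end. Signed translation length toward $\varepsilon$ is
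a homomorphism $G_\varepsilon\to\Z$. Its kernel $P_\varepsilon$ is the set of
elliptic elements of $G_\varepsilon$, so $G_\varepsilon/P_\varepsilon$ is
trivial or infinite cyclic. Each elliptic element or subgroup of
$G_\varepsilon$ fixes pointwise a ray to $\varepsilon$. It follows that distinct
vertices of a ray to $\varepsilon$ lie in distinct $P_\varepsilon$--orbits.

\begin{lemma}\label{horo}
Let $H$ be horocyclic with end $\varepsilon$. Every weakly elliptic subgroup
containing $H$ is horocyclic with end $\varepsilon$. Hence $P_\varepsilon$ is
the unique maximal weakly elliptic subgroup containing $H$.
\end{lemma}

\begin{proof}
Such a subgroup is not elliptic, because $H$ is not. So it fixes an end. This
end is fixed by $H$ and must be $\varepsilon$.
\end{proof}

\section{Moves and replacements}

In this section we describe parabolic folds, and show that they can be used to
exchange one ascending HNN decomposition for another inside a larger tree.
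Collapse and expansion moves are called \emph{elementary}. They preserve the
elliptic subgroups, and we rely on the following converse.

\begin{theorem}[Forester {\cite[Theorem 4.2]{forester}}]\label{deformation}
Cocompact $G$--trees with the same elliptic subgroups are related by an
elementary deformation.
\end{theorem}

\begin{definition}[Parabolic folds]\label{parafold}
Let $e$ be an edge with $G_e=G_{\partial_0e}$ and $\partial_1e=t\partial_0e$
for some $t\in G$. Its image in the quotient graph is an \emph{ascending loop}.
Put $A=G_e$, so that $A\subseteq tAt^{-1}$. The loop is \emph{strict} if this
inclusion is proper. The fundamental group of the loop, as a graph of groups,
is
\[ L=P\rtimes\langle t\rangle,\qquad\text{where}\quad
P=\textstyle\bigcup_{n\geq0}t^nAt^{-n}. \]
Let $B$ be a subgroup with $A\subseteq B\subseteq P$ and $B\subseteq tBt^{-1}$.
Then $L$ is also an ascending HNN extension of $B$ with stable letter $t$. The
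\emph{parabolic fold using $B$} replaces $A$ by $B$ as the vertex group and the
edge group of the loop. The other edges at this vertex keep their groups, and
are attached through the inclusion $A\subseteq B$.
\end{definition}

This is the move of \cite[3.10]{forester}, where $B$ is denoted
$\langle H^\Sigma\rangle$. It does not change $G$ or the quotient graph. The
elliptic subgroups of the new tree are those of the old tree, together with the
conjugates of the subgroups of $B$. Since $B\subseteq P$, the elliptic elements
are unchanged. If the loop is not strict then $A=B=P$ and the move does
nothing.

\begin{definition}[Replacement]\label{replace}
A subtree $C$ of a $G$--tree $X$ is \emph{precisely invariant} if each of its
translates is equal to $C$ or disjoint from $C$. Let $L$ be its stabilizer. An
edge $f$ \emph{leaves} $C$ if $\partial_0f\in C$ and $f\notin C$; in this case
$G_f\subseteq L$. Let $S$ be an $L$--tree in which $G_f$ is elliptic for every
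edge $f$ leaving $C$. We form $X[S]$ by removing the translates of $C$ and
inserting the forest $G\times_LS$. From each $L$--orbit of edges leaving $C$ we
choose one edge $f$, and attach its initial end to a vertex of $S$ fixed by
$G_f$. The remaining attachments are determined by equivariance.
\end{definition}

This is the usual refinement of a graph of groups. The result is a tree,
because collapsing the copies of $S$ has the same outcome as collapsing the
translates of $C$ in $X$. Whatever choices are made, the elliptic subgroups of
$X[S]$ are
\begin{itemize}
\item the subgroups of $G_v$, for vertices $v$ of $X$ outside $GC$, and
\item the conjugates of the subgroups of $L$ that are elliptic in $S$.
\end{itemize}
So if $S$ and $C$ have the same elliptic elements, then so do $X[S]$ and $X$.
If $X$ and $S$ are cocompact, so is $X[S]$. The tree $X$ is one of the choices
for $X[C]$. The construction can be applied simultaneously to all orbits in an
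invariant family of disjoint subtrees.

\begin{lemma}\label{loop}
Let $C$ be a precisely invariant subtree of a reduced $G$--tree $X$, with
stabilizer $L$. Suppose that the elliptic elements of $L$ form a subgroup $P$.
If $L=P$ then $C$ is a vertex. If $L/P\cong\Z$ then $L\backslash C$ is a single
ascending loop of $G\backslash X$.
\end{lemma}

\begin{proof}
The graph $L\backslash C$ embeds in $G\backslash X$, and the stabilizers of the
vertices of $C$ lie in $P$. By Proposition \ref{facts}(\ref{product}), each edge
$e$ of $C$ can be oriented so that $G_e=G_{\partial_0e}$. Its endpoints lie in
one orbit because $X$ is reduced. Thus $L\backslash C$ has one vertex, and its
edges are ascending loops. Its fundamental group is $L/P$, by Proposition
\ref{facts}(\ref{betti}).
\end{proof}

\begin{lemma}\label{onefold}
Let $C$ be a precisely invariant subtree of a cocompact $G$--tree $X$, with
stabilizer $L$, and let $P$ be a normal subgroup of $L$ with $L/P\cong\Z$. Let
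$S$ and $S'$ be cocompact $L$--trees, each having $P$ as its set of elliptic
elements. Suppose that $X[S]$ is defined and that $S$ dominates $S'$. Then
$X[S']$ is obtained from $X[S]$ by elementary moves and at most one parabolic
fold.
\end{lemma}

\begin{proof}
If $P$ is elliptic in $S$, then in both $S$ and $S'$ the elliptic subgroups are
the subgroups of $P$, and Theorem \ref{deformation} applies. So assume that $P$
is horocyclic in $S$, with end $\varepsilon$. As $P$ is normal, $L$ fixes
$\varepsilon$. Choose $t$ generating $L$ modulo $P$ and translating toward
$\varepsilon$. Let $A$ be the stabilizer of a vertex on the axis of $t$. It
fixes the ray from this vertex to $\varepsilon$, so $A\subseteq tAt^{-1}$. Every
elliptic subgroup of $S$ fixes a ray to $\varepsilon$, and therefore lies in some
$t^nAt^{-n}$ with $n\geq0$. In particular $P$ is the union of these groups.
Hence $L$ is an ascending HNN extension of $A$, whose Bass--Serre tree $S_A$ has
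the same elliptic subgroups as $S$.

We claim that there is a group $B$ with $A\subseteq B\subseteq P$ and
$B\subseteq tBt^{-1}$, such that the elliptic subgroups of $S'$ are the
subgroups of the groups $t^nBt^{-n}$. If $P$ is elliptic in $S'$, take $B=P$.
Otherwise $L$ fixes the end $\varepsilon'$ of $P$ in $S'$, and this is an end of
the axis of $t$. The group $A$ is elliptic in $S'$, so it fixes a ray to
$\varepsilon'$ and hence a vertex of that axis. Let $B$ be the stabilizer of this
vertex. If $t$ translated away from $\varepsilon'$, we would have
$t^nAt^{-n}\subseteq t^nBt^{-n}\subseteq B$ for all $n\geq0$, and $P$ would be
elliptic in $S'$. So $t$ translates toward $\varepsilon'$, and the claim follows
as it did for $A$.

Now $X[S]$ and $X[S_A]$ have the same elliptic subgroups. The parabolic fold of
$X[S_A]$ using $B$ produces a tree with the same elliptic subgroups as $X[S']$.
Two applications of Theorem \ref{deformation} complete the proof.
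\end{proof}

\section{Cylinders}

Throughout this section $X$ and $Y$ are $G$--trees with the same elliptic
elements. The term ``weakly elliptic'' therefore has the same meaning for both.

\begin{definition}
For an end $\varepsilon$ of $Y$, let $C_\varepsilon$ be the set of vertices and
edges of $X$ whose stabilizers are horocyclic in $Y$ with end $\varepsilon$. If
$C_\varepsilon$ is nonempty we call it a \emph{cylinder} of $X$ relative to $Y$.
It is \emph{rational} if $G_\varepsilon$ contains a hyperbolic element, and
\emph{irrational} if $G_\varepsilon=P_\varepsilon$.
\end{definition}

The word ``cylinder'' is borrowed from a similar construction in
\cite{gl:cylinders}. The division of ends into two types appears in the proof
of \cite[Proposition 6.2]{forester}.

\begin{lemma}\label{cylinders}
The cylinders are disjoint subtrees of $X$, permuted by $G$, and the stabilizer
of $C_\varepsilon$ is $G_\varepsilon$. The stabilizer of any vertex or edge
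outside the cylinders is elliptic in $Y$. If $C_\varepsilon$ is rational then
$G_\varepsilon$ acts cocompactly on some subtree $Y_\varepsilon$ of $Y$.
\end{lemma}

\begin{proof}
By Lemma \ref{horo}, if $x\in C_\varepsilon$ then every vertex and edge of $X$
fixed by $G_x$ lies in $C_\varepsilon$. In particular $C_\varepsilon$ is a
subgraph. The weakly elliptic group $P_\varepsilon$ fixes a vertex or an end $w$
of $X$. For each vertex $v\in C_\varepsilon$ we have $G_v\subseteq
P_\varepsilon$, so $G_v$ fixes the path from $v$ to $w$, and this path lies in
$C_\varepsilon$. Any two such paths meet, so $C_\varepsilon$ is connected.

A horocyclic subgroup has only one fixed end, so the cylinders are disjoint.
Also $\gamma C_\varepsilon=C_{\gamma\varepsilon}$, which identifies the
stabilizer. Every stabilizer in $X$ is weakly elliptic, hence elliptic or
horocyclic in $Y$; this gives the second assertion. For the last, take a
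hyperbolic element of $G_\varepsilon$ and let $Y_\varepsilon$ be the union of the
$G_\varepsilon$--translates of its axis in $Y$. This union is connected because
each translate contains a ray to $\varepsilon$.
\end{proof}

If $X$ is reduced, then by Lemma \ref{loop} each irrational cylinder is a
vertex and each rational cylinder projects to an ascending loop. The next
proposition is the main step in the proof of Theorem \ref{main}. The counting
of orbits in Step 2 is suggested by the familiar fact that the quotient graph
eventually stops changing in a sequence of folds \cite{bestvinafeighn}.

\begin{proposition}\label{rays}
Suppose that $X$ is reduced and cocompact, with $k$ orbits of irrational
cylinders. Then $Y$ has a $G$--invariant subtree whose quotient is a finite graph
with $k$ infinite rays attached. If $k>0$ then $Y$ has a collapsible edge.
\end{proposition}

\begin{proof}
\textbf{Step 1}\quad\textsl{Truncating the vertex groups.}\quad
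Let $\overline X$ be obtained from $X$ by shrinking each rational cylinder to a
point. Let ${\bf A}$ be its quotient graph of groups, which is finite. We
identify $G$ with the fundamental group of ${\bf A}$ relative to a maximal tree.
By Lemma \ref{cylinders}, all edge groups are elliptic in $Y$. There are $k$
vertex groups $P_1,\dots,P_k$ coming from irrational cylinders. Each $P_i$ is the
stabilizer of a vertex $v_i$ of $\overline X$, and is horocyclic in $Y$ with some
end $\varepsilon_i$. Every other vertex group acts cocompactly on a subtree of
$Y$, namely a vertex or a tree $Y_\varepsilon$.

Choose a ray to $\varepsilon_i$ with vertices $y_{i,0},y_{i,1},\dots$, and let
$P_{i,m}$ be the stabilizer of $y_{i,m}$ in $P_i$. These groups increase with
$m$, their union is $P_i$, and the sequence is not eventually constant. Each of
the finitely many edge groups of ${\bf A}$ included in $P_i$ fixes a ray to
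$\varepsilon_i$. After discarding an initial segment of our ray, we may assume
that they are all proper subgroups of $P_{i,0}$.

For a $k$--tuple $n=(n_1,\dots,n_k)$ of nonnegative integers, let ${\bf A}(n)$ be
the graph of groups obtained by replacing each $P_i$ by $P_{i,n_i}$. The edge
groups have not changed, so reduced words of ${\bf A}(n)$ are reduced in
${\bf A}$. Hence the fundamental group $G(n)$ of ${\bf A}(n)$ is a subgroup of
$G$, and its Bass--Serre tree $X(n)$ is a subtree of $\overline X$ containing the
vertices $v_i$. Comparing presentations, we see that $G$ is the fundamental group
of a star of groups with center $G(n)$, leaves $P_i$ and edge groups $P_{i,n_i}$.
We claim:
\begin{itemize}
\item[(i)] for $m\geq n_i$, the stabilizer of $y_{i,m}$ in $G(n)$ is $P_{i,n_i}$;
\item[(ii)] the vertices $y_{i,m}$, for distinct pairs $(i,m)$ with $m\geq n_i$,
lie in distinct $G(n)$--orbits.
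\end{itemize}

By the choice of the ray, $P_{i,n_i}$ fixes no edge of $X(n)$ at $v_i$. Thus it
fixes no other vertex, and no end, of $X(n)$. The stabilizer in (i) contains
$P_{i,n_i}$. Its elements are elliptic in $Y$, hence in $X$, in $\overline X$ and
in $X(n)$. So it fixes a vertex or an end of $X(n)$, which can only be $v_i$.
This proves (i). For (ii), suppose that $\gamma y_{i,m}=y_{j,m'}$ with
$\gamma\in G(n)$. By (i), $\gamma$ conjugates $P_{i,n_i}$ to $P_{j,n_j}$, so
$\gamma v_i=v_j$. Then $i=j$ and $\gamma\in P_{i,n_i}$, and therefore $m=m'$.

\medskip
\textbf{Step 2}\quad\textsl{A subtree that the rays leave at once.}\quad
Call a pair $(n,S)$ \emph{admissible} if $S$ is a subtree of $Y$ on which $G(n)$
acts cocompactly, and $y_{i,n_i}\in S$ for all $i$.

There is an admissible pair with $n=0$. Indeed, $G(0)$ is generated by finitely
many subgroups $H$ that act cocompactly on subtrees $S_H\subseteq Y$: the vertex
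groups of ${\bf A}(0)$, and the cyclic groups generated by the stable letters.
Take a finite subtree $K\subseteq Y$ which contains every $y_{i,0}$ and meets
every $H$--orbit of vertices and edges of every $S_H$. The component of $G(0)K$
containing $K$ contains each $S_H$, so it is preserved by each $H$. Thus $G(0)K$
is connected, and $(0,G(0)K)$ is admissible.

Among all admissible pairs, choose $(n,S)$ so that $G(n)\backslash S$ has as few
vertices as possible. By (ii), for each $i$ there is a largest index
$n_i'\geq n_i$ with $y_{i,n_i'}\in S$. Let $f_i$ be the edge from $y_{i,n_i'}$ to
$y_{i,n_i'+1}$, so that $f_i\notin S$. Put $S'=G(n')S$. The group $G(n')$ is
generated by $G(n)$, which preserves $S$, and the groups $P_{i,n_i'}$, each of
which fixes a vertex of $S$. Hence $S'$ is connected and $(n',S')$ is admissible.
The natural map
\begin{equation}\label{orbits}
G(n)\backslash V(S)\ \longrightarrow\ G(n')\backslash V(S')
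\end{equation}
is surjective, and so by our choice it is bijective.

We claim that $f_i\notin S'$. Suppose instead that $f_i=\gamma e$, with
$\gamma\in G(n')$ and $e\in S$. The vertices $\partial_0e$ and $y_{i,n_i'}$ of $S$
lie in one $G(n')$--orbit. Since \eqref{orbits} is injective, they lie in one
$G(n)$--orbit. Replacing $e$ by a $G(n)$--translate, and changing $\gamma$
accordingly, we may assume that $\partial_0e=y_{i,n_i'}$. Now $\gamma$ fixes
$y_{i,n_i'}$, so $\gamma\in P_{i,n_i'}$ by (i), applied to $n'$. But then $\gamma$
fixes $f_i$, and $f_i=e\in S$, a contradiction.

\medskip
\textbf{Step 3}\quad\textsl{Attaching the rays.}\quad
Let $R_i\subseteq Y$ be the union of the $P_i$--translates of the ray from
$y_{i,n_i'+1}$ to $\varepsilon_i$. It is a subtree. Since the vertices $y_{i,m}$
lie in distinct $P_i$--orbits, the quotient $P_i\backslash R_i$ is a ray and
$f_i\notin R_i$.

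Consider the Bass--Serre tree of the star of groups with center $G(n')$ and
leaves $P_i$. Replace the central vertex by $S'$ and the $i$th leaf by $R_i$, as
in Definition \ref{replace}. Attach the $i$th edge, whose stabilizer is
$P_{i,n_i'}$, to $y_{i,n_i'}\in S'$ and to $y_{i,n_i'+1}\in R_i$. We obtain a
$G$--tree $Z$ whose quotient is the finite graph $G(n')\backslash S'$ with $k$
rays attached. There is an equivariant morphism $\psi\colon Z\to Y$ which is the
inclusion on $S'$ and on each $R_i$, and which sends the $i$th edge to $f_i$.

We check that $\psi$ is locally injective. By (i) and (ii), the edges of $Z$
leaving $S'$ have distinct initial vertices. Their images are not in $S'$, by
Step 2. The edges leaving $R_i$ correspond to the cosets $P_i/P_{i,n_i'}$. Their
images are distinct, because $P_{i,n_i'}$ is the stabilizer of $f_i$ in $P_i$, and
these images are not in $R_i$. Every vertex of $Z$ has a translate in $S'$ or in
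some $R_i$, so $\psi$ is locally injective, and hence is an embedding.

The subtree $\psi(Z)$ is the one required. If $k>0$, then $f_1$ and
$\partial_0f_1$ both have stabilizer $P_{1,n_1'}$ in $G$, and the endpoints of
$f_1$ lie in different orbits. So $f_1$ is collapsible.
\end{proof}

\begin{corollary}\label{rational}
Suppose that $X$ is reduced and cocompact, and that $Y$ is either cocompact or
reduced. Then $Y$ is cocompact, and every cylinder of $X$ is rational and projects
to an ascending loop.
\end{corollary}

\begin{proof}
Either assumption on $Y$ forces $k=0$ in Proposition \ref{rays}. Then $Y$ has a
cocompact invariant subtree, which is all of $Y$ if $Y$ is reduced. The last
statement is Lemma \ref{loop}.
\end{proof}

\section{Deformation of cocompact $G$--trees}

In this section we prove Theorem \ref{main} and its corollaries. Write
$\Ds(X,Y)$ for the set of conjugacy classes counted by $n(X,Y)$. It is unaffected
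by elementary deformations of $X$ and $Y$. If a subgroup $H$ fixes a vertex $v$ of
$X$ and is not elliptic in $Y$, then it is horocyclic in $Y$ with some end
$\varepsilon$. By Lemma \ref{horo}, $v\in C_\varepsilon$, and $P_\varepsilon$ is
the only maximal weakly elliptic subgroup containing $H$. It follows that
\begin{equation}\label{classes}
\Ds(X,Y)\ =\ \{\,[P_\varepsilon]\mid C_\varepsilon\text{ is a cylinder of $X$
relative to $Y$}\,\},
\end{equation}
where brackets denote conjugacy classes.

\begin{proof}[Proof of Theorem \ref{main}]
All the moves preserve the set of elliptic elements, so (\ref{m1}) implies
(\ref{m2}). From now on assume (\ref{m2}).

\medskip
\textbf{Step 1}\quad\textsl{The bound by $b$.}\quad
By Proposition \ref{facts}(\ref{betti}), the number $b$ depends only on the
elliptic elements. Make $X$ reduced by collapse moves. By Corollary
\ref{rational}, distinct orbits of cylinders project to distinct loops of
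$G\backslash X$. So \eqref{classes} gives $n(X,Y)\leq b$, and by symmetry
$n(Y,X)\leq b$.

\medskip
\textbf{Step 2}\quad\textsl{The lower bounds.}\quad
Consider any sequence of moves from $X$ to $Y$, and let $[P]\in\Ds(Y,X)$. Some
subgroup $H\subseteq P$ is elliptic in $Y$ and not in $X$, so there is a move at
which $H$ becomes elliptic. This move must be a parabolic fold, using a group $B$
that contains a conjugate of $H$. Before the move, both $H$ and $B$ are
horocyclic. By Lemma \ref{horo}, $P$ is conjugate to the unique maximal weakly
elliptic subgroup containing $B$. Thus the move determines $[P]$, and the sequence
contains at least $n(Y,X)$ parabolic folds. Reversing the sequence gives the bound
for unfolds.

\medskip
\textbf{Step 3}\quad\textsl{Constructing the sequence.}\quad
It remains to find a sequence from $X$ to $Y$ with at most $n(Y,X)$ parabolic
folds and at most $n(X,Y)$ parabolic unfolds. We use induction on the size of the
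finite set $\Ds(X,Y)\cup\Ds(Y,X)$. If it is empty, then $X$ and $Y$ have the same
elliptic subgroups, and Theorem \ref{deformation} applies.

Otherwise, since the assertion is symmetric in $X$ and $Y$, we may assume that
$\Ds(X,Y)$ is nonempty. We may also assume that $X$ is reduced. Choose a cylinder
$C=C_\varepsilon$ and put $L=G_\varepsilon$ and $P=P_\varepsilon$. By Corollary
\ref{rational}, $L/P\cong\Z$. Let $R$ be a line on which $L$ acts by translations
with kernel $P$. Then $C$, $Y_\varepsilon$ and $R$ are cocompact $L$--trees, each
having $P$ as its set of elliptic elements. An edge leaving $C$ lies in no
cylinder. Its stabilizer is therefore elliptic in $Y$, hence in $Y_\varepsilon$
and in $R$. So the trees $X'=X[Y_\varepsilon]$ and $X[R]$ are defined. They are
cocompact and have the same elliptic elements as $X$.

A subgroup of $P$ is elliptic in $X'$ if and only if it is elliptic in
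$Y_\varepsilon$, that is, in $Y$. Next suppose that a subgroup $H$ is elliptic in
exactly one of $X$ and $X'$. By the description following Definition
\ref{replace}, $H$ lies in a conjugate of $P$. As $H$ is horocyclic in the other
tree, it lies in no other maximal weakly elliptic subgroup. These two remarks show
that
\[ \Ds(X',Y)=\Ds(X,Y)-\{[P]\},\qquad \Ds(Y,X')=\Ds(Y,X)-\{[P]\}. \]

If $[P]\notin\Ds(Y,X)$ then $Y_\varepsilon$ dominates $C$. By Lemma \ref{onefold},
we can pass from $X=X[C]$ to $X'$ by elementary moves and at most one parabolic
unfold. If $[P]\in\Ds(Y,X)$ we use the fact that $C$ and $Y_\varepsilon$ both
dominate $R$. By the same lemma, we can pass from $X$ to $X[R]$ and then to $X'$
by elementary moves, at most one parabolic fold and at most one parabolic unfold.
In either case the induction hypothesis, applied to $X'$ and $Y$, completes the
sequence with the required numbers of moves.
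\end{proof}

\begin{example}\label{sharp}
Let $L=P\rtimes\langle t\rangle$ be the lamplighter group, where
$P=\bigoplus_{\Z}\Z/2$ and $t$ acts by the shift. Let $A_+$ and $A_-$ be the
subgroups of $P$ supported on the positive and on the negative integers. Then $L$
is a strictly ascending HNN extension of each of them. The Bass--Serre trees $S_+$
and $S_-$ both have $P$ as their set of elliptic elements. However $A_+$ is not
elliptic in $S_-$, and $A_-$ is not elliptic in $S_+$.

Let $G$ be the free product of $b$ copies of $L$, written as a star of groups with
trivial center. Replace every leaf by $S_+$ to obtain $X$, and by $S_-$ to obtain
$Y$. Both quotient graphs have Betti number $b$. Each copy of $P$ is horocyclic in
$X$, and the stabilizer of its end is the corresponding copy of $L$. So the $b$
copies of $P$ are maximal weakly elliptic subgroups, and no two are conjugate.
Hence $n(X,Y)=n(Y,X)=b$, and $2b$ parabolic moves are needed.
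\end{example}

\begin{proof}[Proof of Corollary \ref{propercor}]
Both trees are reduced, so both are cocompact by Corollary \ref{rational}. A proper
tree has no ascending loop. By the same corollary, neither tree has a cylinder
relative to the other. Thus each dominates the other, and Theorem
\ref{deformation} applies.
\end{proof}

We can now say exactly when parabolic moves are unnecessary. The \emph{deformation
space} of $X$ is the set of trees obtained from $X$ by elementary deformations.

\begin{corollary}\label{criterion}
Let $X$ be a reduced cocompact $G$--tree. Its deformation space contains every
cocompact $G$--tree with the same elliptic elements as $X$ if and only if both of
the following hold.
\begin{enumerate}
\item\label{c1} No tree in the deformation space has a strict ascending loop.
\item\label{c2} For every ascending loop of $X$, with group
$L=P\rtimes\langle t\rangle$, the subgroup $P$ is elliptic in each cocompact
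$L$--tree whose set of elliptic elements is $P$ and in which the groups of the
other edges incident to the loop are elliptic.
\end{enumerate}
\end{corollary}

\begin{proof}
At a strict ascending loop, $P$ is not elliptic, because it fixes no vertex of the
Bass--Serre tree of the loop. The parabolic fold using $P$ therefore leaves the
deformation space, and (\ref{c1}) is necessary. Suppose that (\ref{c1}) holds and
that an $L$--tree $S$ violates (\ref{c2}). Then $P$ is elliptic in $X$, since the
loop is not strict, but $P$ is not elliptic in $X[S]$. So (\ref{c2}) is necessary
as well.

Conversely assume both conditions, and let $Y$ be cocompact with the same elliptic
elements as $X$. A cylinder $C_\varepsilon$ of $X$ would project to an ascending
loop, and $Y_\varepsilon$ would violate (\ref{c2}). So $n(X,Y)=0$. By Theorem
\ref{main}, $Y$ is obtained from $X$ by elementary moves and parabolic folds. By
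(\ref{c1}), each of these folds in turn does nothing.
\end{proof}

\section{Rigidity}

In this section no tree is assumed to be cocompact. Recall that a minimal
$G$--tree is strongly slide-free if $\partial_0e=\partial_0f$ and
$G_e\subseteq G_f$ imply $f\in Ge$. Such trees are proper
\cite[Remark 5.2]{forester}. As in \cite{ghmr,guirardel}, we map the edges of $X$
to paths in $Y$ and control their overlaps. The new feature is that a vertex of $X$
may have to be sent to an end of $Y$.

\begin{proof}[Proof of Theorem \ref{rigid}]
If $X$ is a point then $G$ is weakly elliptic, and $Y$ is a point by Lemma
\ref{loop}. Assume that $X$ has edges. By Proposition \ref{facts}(\ref{tits}) we
can choose equivariantly, for each vertex $v$ of $X$, a vertex or end $\phi(v)$ of
$Y$ that is fixed by $G_v$.

Let $e$ be an edge from $u$ to $v$. The sets $G_u-G_e$ and $G_v-G_e$ are nonempty,
and the product of an element of the first with an element of the second is
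hyperbolic. The elliptic elements fixing a given vertex or end form a subgroup, so
$\phi(u)\neq\phi(v)$. Let $I_e\subseteq Y$ be the segment, ray or line running from
$\phi(u)$ to $\phi(v)$. It is fixed pointwise by $G_e$.

Let $U_e$ be the set of points of $I_e$ that are fixed by some element of
$G_u-G_e$. Each element of $G_u$ fixes some vertex of $I_e$. If it fixes a vertex
of $I_e$, then it fixes the part of $I_e$ between that vertex and $\phi(u)$. So
$U_e$ is a nonempty initial subtree of $I_e$. By the remark on products, $U_e$ and
$U_{\overline e}$ are disjoint. Therefore
\[ I_e\ =\ U_e\cup M_e\cup U_{\overline e}, \]
where $M_e$ is the segment, of finite positive length, joining $U_e$ to
$U_{\overline e}$.

We claim that
\begin{equation}\label{overlap}
I_e\cap I_f\ \subseteq\ U_e\qquad\text{for distinct }e,f\in E_0(u).
\end{equation}
If $f\notin Ge$, then the strongly slide-free condition provides an element of
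$G_f-G_e$. It lies in $G_u$ and fixes $I_f$, so \eqref{overlap} holds. If
$f=\gamma e$, then $\gamma\in G_u-G_e$. This element carries $I_e$ isometrically to
$I_f$ and fixes a nonempty initial part of $I_e$. Hence it fixes $I_e\cap I_f$, and
again \eqref{overlap} holds.

Let $W_u$ be the union of the $U_e$ for $e\in E_0(u)$. It is a $G_u$--invariant
subtree of $Y$, since each $U_e$ contains $\phi(u)$ or a ray to $\phi(u)$. Form a
$G$--tree $Z$ from $X$ as follows. Replace each vertex $u$ by a copy of $W_u$,
attach each $e\in E_0(u)$ to the last vertex of $U_e$, and subdivide $e$ to make it
a copy of $M_e$. The inclusions of the $W_u$ and the $M_e$ in $Y$ define an
equivariant morphism $Z\to Y$.

This morphism is clearly locally injective at the interior vertices of the $M_e$.
The edges of $Z$ at a vertex of $W_u$ are edges of $W_u$, and first edges of
segments $M_e$ with $e\in E_0(u)$. In $Y$, the first edge of $M_e$ does not lie in
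$U_e$. By \eqref{overlap} it does not lie in $I_f$ for any other $f\in E_0(u)$. So
the morphism is locally injective at the vertices of $W_u$ too. It is therefore an
embedding, and it is an isomorphism because $Y$ is minimal.

Thus $Z$ is reduced. The subtree $W_u$ is precisely invariant in $Z$, and its
stabilizer $G_u$ is weakly elliptic. By Lemma \ref{loop} it is a single vertex. An
interior vertex of $M_e$ would have stabilizer $G_e$, and would not be in the orbit
of any $W_u$. The reverse of the first edge of $M_e$ would then be collapsible. So
each $M_e$ is a single edge, and $X=Z\cong Y$.

Since $X$ is proper, each $G_v$ fixes only the vertex $v$. The only equivariant
automorphism of $X$ is therefore the identity, and this gives uniqueness.
\end{proof}

\begin{proof}[Proof of Corollary \ref{unique}]
Let $X$ and $Y$ be the Bass--Serre trees of two such decompositions of $G$. The
vertex stabilizers of each tree are weakly elliptic in the other, so the trees have
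the same elliptic elements. By Theorem \ref{rigid} they are equivariantly
isomorphic. Their quotient graphs of groups are then isomorphic in the sense of
Bass \cite[4.2--4.5]{bass}.
\end{proof}

The same proof applies when the second decomposition is only assumed to be reduced.
In particular \cite[Corollary 6.5]{forester} holds without cocompactness, and
without either of its alternative hypotheses, property (FA) and local finiteness.

\section{Infinite quotient graphs}

We begin with two examples showing that cocompactness cannot simply be omitted from
Corollary \ref{propercor} and Theorem \ref{main}.

\begin{example}\label{prufer}
Let $P$ be the union of a chain $H_1\subseteq H_2\subseteq\cdots$ of cyclic groups,
with $H_i$ of order $2^i$. Let $G$ be obtained from $P$ by adjoining involutions
$c_i$, subject to the relations that $c_i$ commutes with $H_i$. Put
$B_i=H_i\times\langle c_i\rangle$. Then $G$ splits as a star with center $P$,
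leaves $B_i$ and edge groups $H_i$. It also splits as a ray
$B_1\ast_{H_1}B_2\ast_{H_2}B_3\cdots$. Both trees are proper, and in both the
elliptic elements are the conjugates of elements of the $B_i$. The infinite group
$P$ is elliptic only in the first.
\end{example}

\begin{example}\label{free}
Let $G$ be free on $\{a_i,b_i\mid i\geq1\}$. Let $X$ and $Y$ be the Cayley trees
for this basis and for the basis $\{a_i,b_ia_i^{\,i}\mid i\geq1\}$. Parabolic moves
have no effect on free actions. An elementary move changes the length function by
at most a bounded factor, since a collapse is an equivariant quasi-isometry
\cite[proof of Theorem 7.3]{forester}. As $\ell_X(b_i)=1$ and $\ell_Y(b_i)=i+1$, no
finite sequence of moves takes $X$ to $Y$.
\end{example}

For Theorem \ref{limits} we use ordinary folds. A \emph{fold} identifies two edges
with a common initial vertex, and does the same to all translates of this pair.
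Forester showed that a fold which makes no hyperbolic element elliptic is an
elementary deformation \cite[Proposition 3.16]{forester}. This result does not
require cocompactness.

\begin{lemma}\label{approx}
If $X$ dominates $Y$ and the two trees have the same elliptic elements, then $Y$ is
a limit of $X$.
\end{lemma}

\begin{proof}
By domination there is an equivariant map $\phi\colon V(X)\to V(Y)$. Let
$F\subseteq G$ be finite. Choose a vertex $x$, and let $K$ be the finite subtree
spanned by $x$ and the vertices $\gamma x$ and $\gamma^2x$ for $\gamma\in F$.
Subdivide the finitely many orbits of edges of $K$, and extend $\phi$, so that
adjacent vertices of $K$ have equal or adjacent images. These subdivisions are
expansion moves.

Suppose that $\phi$ is not injective on the vertices of $K$. Then either an edge of
$K$ is mapped to a vertex, or two edges of $K$ with a common initial vertex are
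mapped to the same edge. In the first case, the stabilizers of both endpoints of
the edge fix one vertex of $Y$, and so would any element taking one endpoint to the
other. By Proposition \ref{facts}(\ref{odd}) and (\ref{product}) the edge, suitably
oriented, is collapsible, and we collapse it. In the second case we fold the two
edges. As $\phi$ factors through the fold, it creates no inversion and no new
elliptic element, so it is an elementary deformation.

In both cases $\phi$ descends to the new tree, and the image of $K$ has fewer edges.
After finitely many steps we reach a tree $X'$ in which the image of $K$ is mapped
isometrically into $Y$. In any $G$--tree, and for any vertex $z$,
\[ \ell(\gamma)\ =\ \max\{0,\ d(z,\gamma^2z)-d(z,\gamma z)\}. \]
Applying this to the images of $x$, we find that $\ell_{X'}=\ell_Y$ on $F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{limits}]
A limit of a tree has the same elliptic elements as that tree, which gives one
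implication. Conversely, suppose that $X$ and $Y$ have the same elliptic elements.
We modify all cylinders of $X$ at once, using Lemma \ref{cylinders} and Definition
\ref{replace}. To obtain $W$, replace each irrational cylinder by a point, and each
rational cylinder $C_\varepsilon$ by a line on which $G_\varepsilon$ acts by
translations with kernel $P_\varepsilon$. To obtain $Z$, replace each cylinder
$C_\varepsilon$ by a copy of $Y$, regarded as a $G_\varepsilon$--tree. Both
replacements are possible, because the stabilizer of an edge leaving
$C_\varepsilon$ lies in $P_\varepsilon$ and is elliptic in $Y$.

Each tree that is removed or inserted has $P_\varepsilon$ as its set of elliptic
elements. So $W$ and $Z$ have the same elliptic elements as $X$. Both $X$ and $Z$
dominate $W$, since each of these groups $P_\varepsilon$ is elliptic in $W$. Every
vertex stabilizer of $Z$ is elliptic in $Y$, so $Z$ dominates $Y$. The theorem now
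follows from Lemma \ref{approx}.
\end{proof}

\end{document}
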